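# Exactly two positive normalized solutions and the sharp stability threshold for NLS in a ball and in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider positive solutions of $-\Delta u+Vu+\lambda u=u^p$, either in the unit ball with $V=0$ or in $\mathbb R^N$ with $V=|x|^k$, $k\ge2$. We treat every dimension and every mass-supercritical exponent up to and including the Sobolev exponent. We prove that the mass, as a function of $\lambda$, has exactly one critical point, a nondegenerate maximum. Hence the prescribed mass problem has exactly two positive solutions below the maximal mass, one at it, and none above it. The standing waves are orbitally stable before the maximum, and unstable at and after it. For the ball this proves a conjecture of Noris, Tavares and Verzini.

## 1. Introduction

Let $N\ge1$ and
$$p>1+\tfrac4N,\qquad (N-2)p\le N+2 .\tag{1.1}$$
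We treat two settings together, with $r=|x|\in[0,R)$:

- **(B)** $\Omega=B_1$, $R=1$, $V=0$;
- **(T)** $\Omega=\mathbb R^N$, $R=\infty$, $V=|x|^k$ with $k\ge2$.

Let $H=\{u\in H^1_0(\Omega):\int V|u|^2<\infty\}$, with its natural norm $\|\cdot\|$. Let $\lambda_1$ be the first eigenvalue of $-\Delta+V$. We study
$$-\Delta u+Vu+\lambda u=u^p,\qquad u>0,\quad u\in H. \tag{1.2}$$
A *positive normalized solution of mass $m$* is a pair $(\lambda,u)$ satisfying (1.2) and $\int u^2=m$. These are the positive critical points of
$$E(u)=\frac12\int\big(|\nabla u|^2+V|u|^2\big)-\frac1{p+1}\int|u|^{p+1}$$
on the sphere $\Sigma_m=\{u\in H:\int|u|^2=m\}$.

### Previous results

*The ball, Sobolev subcritical $p$.* Following Fibich and Merle [FM], Fukuizumi, Hadj Selem and Kikuchi [FHK] proved stability for $\lambda$ near $-\lambda_1$ and instability for large $\lambda$.

Noris, Tavares and Verzini [NTV1] proved that there is a maximal mass $m_*$, and that there are *at least* two positive solutions for $m<m_*$. They showed that least energy solutions are stable for *almost every* $m\le m_*$. They conjectured stability for every $m<m_*$ and instability at $m_*$.

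Song and Zou [SZ2] recently obtained exactly two positive solutions for *sufficiently small* mass. Klein, Roudenko and Stoilov [KRS] conjecture, on numerical evidence, that the mass curve has a single turning point. They leave its uniqueness open even for $N=1$.

*Sobolev critical $p$.* On bounded domains, a local minimizer exists for small mass [NTV2]. Pierotti, Verzini and Yu [PVY] and Song and Zou [SZ1] found a mountain pass solution for small mass on star-shaped domains. Chang, Liu and Yan [CLY] removed the geometric assumption. In the ball, Wang and Yin [WY] showed that the masses of radial solutions form a bounded interval.

*Traps.* Stability near $-\lambda_1$ and instability for large $\lambda$ are due to Fukuizumi and Ohta [FO]. For critical $p$, Yu [Y] found two solutions of small mass. The case $N=p=3$, $k=2$ is the Gross–Pitaevskii equation of an attractive Bose–Einstein condensate. Numerically, one stable and one unstable branch meet in a saddle-node at a critical particle number [HMDBB]. To my knowledge this had not been proved.

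### Results

**Theorem 1.** *Assume (1.1) and either (B) or (T). Problem (1.2) is solvable exactly for $\lambda$ in an interval $I=(-\lambda_1,\Lambda)$, and its solution $u_\lambda$ is unique. The mass $M(\lambda)=\int u_\lambda^2$ is $C^2$ and tends to $0$ at both ends of $I$. There is $\lambda_*\in I$ such that*
$$M'>0\ \text{ on }(-\lambda_1,\lambda_*),\qquad M'<0\ \text{ on }(\lambda_*,\Lambda),\qquad M''(\lambda_*)<0. \tag{1.3}$$
*Consequently, with $m_*=M(\lambda_*)$, there are exactly two positive normalized solutions if $0<m<m_*$, exactly one if $m=m_*$, and none if $m>m_*$.*

The new statements are (1.3) and the exact count. The description of the branch at fixed $\lambda$ is essentially known, and is proved here for completeness. One has $\Lambda=\infty$ for subcritical $p$. For critical $p$ in the ball, $\Lambda=-\lambda_1/4$ if $N=3$ and $\Lambda=0$ if $N\ge4$ [BN].

The function $e^{i\lambda t}u_\lambda$ solves
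$$i\psi_t=-\Delta\psi+V\psi-|\psi|^{p-1}\psi. \tag{1.4}$$
By a solution of (1.4) we mean a complex-valued $\psi\in C([0,T);H)\cap C^1([0,T);H^*)$ that satisfies (1.4) and conserves mass and energy. Let $\mathcal O=\{e^{i\theta}u_\lambda:\theta\in\mathbb R\}$.

- We call $u_\lambda$ *stable* if, for each $\varepsilon>0$, all solutions starting close enough to $\mathcal O$ stay within $\varepsilon$ of $\mathcal O$ as long as they exist.
- We call $u_\lambda$ *unstable* if, for some $\varepsilon>0$, there are data arbitrarily close to $u_\lambda$ from which no solution stays within $\varepsilon$ of $\mathcal O$ for all $t\ge0$.

Under the local well-posedness hypothesis of [NTV1], these are the usual notions of orbital stability and instability.

**Theorem 2.** *Under the same assumptions, $u_\lambda$ is stable if $\lambda<\lambda_*$ and unstable if $\lambda\ge\lambda_*$.*

**Corollary 3.** *Let $0<m<m_*$, and let $\lambda^-<\lambda^+$ be the two roots of $M=m$. Then $E(u_{\lambda^-})<E(u_{\lambda^+})$, and $u_{\lambda^-}$ is a strict local minimizer of $E$ on $\Sigma_m$, modulo phase. In case (B), and in case (T) with subcritical $p$, the solution $u_{\lambda^+}$ lies at a mountain pass level of $E$ on $\Sigma_m$.*

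Theorem 2 and Corollary 3 prove the conjecture of [NTV1]. Theorems 1 and 2 prove the single-peak and orbital stability assertions of the supercritical conjecture in [KRS]. We do not address its assertions on blow-up and large perturbations. In the ball, the small-mass theorems of [PVY] become a complete classification for all masses.

### Idea of the proof

As in the exact multiplicity theory of Korman, Li and Ouyang [KLO], we show that all turning points turn in the same direction. Put
$$h=\partial_\lambda\log u_\lambda,\qquad g=-r\,\partial_r\log u_\lambda .$$
The second derivative $M''$ is an integral with a sign-changing integrand, cubic in $h$. Two new facts determine its sign at a critical point:

1. $g$ is a convex function of $h$ (Proposition 3.2).
2. When the integrand is weighted by a chord slope of this convex function, the integral equals a sum of two terms of the same sign (identity (4.5)).

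Since the weight is monotone, it can then be removed.

## 2. Preliminaries

Testing (1.2) with the first eigenfunction gives $\lambda>-\lambda_1$. By elliptic regularity and moving planes [GNN, LN], every solution $u$ is bounded, classical and radial, with $u'<0$ on $(0,R)$. In (B), $u\in C^2[0,1]$ and $u'(1)<0$. In (T), $u$ and $u'$ decay faster than any power of $r$.

Fix a solution $u$ and set
$$a=\frac2{p-1},\quad W=(p-1)u^{p-1},\quad g=-\frac{ru'}u,\quad U=2V+rV',\quad \varrho=r^{N-1}u^2,$$
$$L=-\Delta+V+\lambda-pu^{p-1}.$$
Direct computation gives
$$Lu=-Wu,\qquad L(ru')=(aW-2\lambda-U)u, \tag{2.1}$$
$$rg'=g^2-(N-2)g+r^2(u^{p-1}-\lambda-V). \tag{2.2}$$
The function $\frac12u'^2+\frac{u^{p+1}}{p+1}-\frac12(\lambda+V)u^2$ is nonincreasing and has a nonnegative limit at $R$. Hence
$$\lambda\le\tfrac2{p+1}u(0)^{p-1}. \tag{2.3}$$
Thus $c_0=(u(0)^{p-1}-\lambda)/N$ is positive, and
$$g\sim c_0r^2,\qquad rg'\sim2c_0r^2\qquad(r\to0). \tag{2.4}$$

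**Lemma 2.1.** *Assume (T). There is $r_1$, depending only on $N$, $p$ and an upper bound for $|\lambda|+u(0)$, such that the following hold.*

*(a) $g\ge r^2/2$ for $r\ge r_1$. Hence $u\le u(0)e^{-(r^2-r_1^2)/4}$ there.*

*(b) Let $\varphi$ be radial, with $|L\varphi|\le u$ and $\varphi\to0$ at infinity. Then $|\varphi|\le Cru$ for $r\ge r_1$, where $C=\max\{1,|\varphi(r_1)|/(r_1u(r_1))\}$.*

*(c) $g/r^k$ is nonincreasing on $(0,\infty)$.*

*Proof.* (a) The positive function $b=g/r$ satisfies
$$b'=b^2-\tfrac{N-1}rb-V-\lambda+u^{p-1}.$$
For large $r$, the inequality $b\le r/2$ implies $b'\le-r^2/2$. If it held at one large $r$, it would persist and force $b$ to become negative.

(b) By (a), after increasing $r_1$, we have $V+\lambda-pu^{p-1}>0$ and
$$L(ru)=\Big(\frac{2g-N+1}r-rW\Big)u\ge u\qquad(r\ge r_1).$$
Apply the maximum principle to $Cru\pm\varphi$.

(c) Let a dot denote $d/dt$, where $t=\log r$. Put $e=\dot g/g$ and $X=r^2u^{p-1}$, so that $\dot X=(2-(p-1)g)X$. Differentiating (2.2) and eliminating $\lambda$ gives
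$$\frac{\dot e}g=2(e-1)-\frac{(e-2)(e+N-2)}g-\frac{(p-1)X}g-\frac{kr^{k+2}}{g^2}.$$
At a point where $e>k$ and $\dot e=0$, the $t$-derivative of the right side is
$$\frac{e(e-2)(e+N-2)}g+\frac{(p-1)X}g\big(e-2+(p-1)g\big)+\frac{k(2e-k-2)r^{k+2}}{g^2}>0. \tag{2.5}$$

Suppose $e>k$ somewhere. By (2.4), $e\to2\le k$ as $r\to0$. So there is $\bar t$ with $e(\bar t)>k$ and $\dot e(\bar t)>0$. By (2.5), $\dot e$ has no first zero after $\bar t$. Hence $g\ge cr^{e(\bar t)}$ for $t\ge\bar t$, with $2e(\bar t)>k+2$.

Now (2.2) gives $\dot g\ge g^2/2$ for large $t$. Then $g$ blows up at a finite radius, which is impossible. Thus $e\le k$. ∎

In (b), both $\varphi$ and $\Delta\varphi$ decay faster than any power, and hence so does $\varphi'$. This justifies all integrations by parts at infinity below.

Let $z$ be the regular radial solution of $Lz=0$ with $z(0)=1$, and put $\eta=z/u$. The next proof uses the generalized Pohozaev method of [KL, KT, SW].

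**Lemma 2.2.** *For each $\lambda$, (1.2) has at most one solution. Moreover, $\eta'<0$ on $(0,R)$, and $z(r)$ does not tend to $0$ as $r\to R$.*

*Proof.* Put
$$\alpha=\frac{2(N-1)}{p+3},\qquad\beta=(p-1)\alpha\in[0,2],\qquad\gamma=\alpha(N-2-\alpha).$$
Then $w=r^\alpha u$ solves
$$r^\beta w''+\tfrac\beta2r^{\beta-1}w'+Gw+w^p=0,\qquad G=-(\lambda+V)r^\beta-\gamma r^{\beta-2}.$$
Define $J_u=\frac12r^\beta w'^2+\frac12Gw^2+\frac{w^{p+1}}{p+1}$. Then
$$J_u'=\tfrac12G'w^2,\qquad r^{1-\beta}G'=\gamma(2-\beta)r^{-2}-\beta(\lambda+V)-rV'.$$
The limit of $J_u$ at $R$ is positive in (B) and zero in (T). We claim that $J_u>0$ on $(0,R)$.

- If $N=1$, this follows from $G'=-V'$.
- If $N=2$, then $\gamma<0$ and $\beta<2$. Where $\lambda+V\le0$ we have $G>0$, so $J_u>0$. The remaining set is empty or an interval ending at $R$, and $J_u'<0$ on it.
- If $N\ge3$, then $\gamma>0$ and $2\alpha+\beta>2$, so $J_u(0+)=0$. Except in (B) with $\beta=2$, the function $r^{1-\beta}G'$ is strictly decreasing. So $J_u$ strictly increases and then strictly decreases, with either phase possibly absent. In the exceptional case $r^{1-\beta}G'$ is constant, and it is positive because $J_u(1)>0$.

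This proves the claim.

*Uniqueness.* Suppose $\tilde u=\phi u$ is a different solution. We may assume $\phi(0)>1$. We have
$$(\varrho\phi')'=-\varrho u^{p-1}(\phi^p-\phi),$$
so $\phi'<0$ near $0$. The function
$$Y=\phi^2J_u-J_{\tilde u}=-r^\beta\phi'w\big(\phi w'+\tfrac12\phi'w\big)+(\phi^2-\phi^{p+1})\frac{w^{p+1}}{p+1}$$
satisfies $Y(0+)\le0$ and $Y'=2\phi\phi'J_u$.

At a first zero of $\phi'$, the equation for $\phi$ would give $\phi<1$, and hence $Y>0$. This is impossible, since $Y$ decreases up to that point. So $\phi'<0$ on $(0,R)$, and $\lim_{r\to R}Y<0$. On the other hand, $Y\to0$: in (B) by l'Hôpital's rule, and in (T) because $\phi$ is bounded. This is a contradiction.

*The linearized equation.* We have $(\varrho\eta')'=-\varrho W\eta$, so $\eta'<0$ near $0$. The function
$$Y_1=-r^\beta\eta'ww'-\tfrac{p-1}{p+1}\eta w^{p+1}$$
satisfies $Y_1(0+)\le0$ and $Y_1'=2\eta'J_u$. At a first zero of $\eta'$ we would have $\eta<0$ and $Y_1>0$, which is impossible. So $\eta'<0$ on $(0,R)$, and $\lim_{r\to R}Y_1<0$.

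If $z\to0$, then $Y_1\to0$. This follows from $\eta'w=r^\alpha(z'-\eta u')$, using l'Hôpital's rule in (B) and Lemma 2.1(b) in (T). Hence $z\not\to0$. ∎

Let $I$ be the set of $\lambda$ for which (1.2) is solvable. By Lemma 2.2, $L$ has no radial kernel in $H$. Write (1.2) as
$$u=(-\Delta+V)^{-1}(u_+^p-\lambda u)$$
in the radial subspace of $H\cap L^\infty$. The linearization is an injective compact perturbation of the identity. By the implicit function theorem and the maximum principle, $I$ is open and $\lambda\mapsto u_\lambda$ is $C^1$ into $H\cap L^\infty$. Put
$$v=\partial_\lambda u_\lambda,\qquad h=v/u .$$
Then $Lv=-u$, and $v\to0$ as $r\to R$.

By ODE theory, $u$ and $v$ depend continuously on $\lambda$ in $C^1$ on bounded sets. Using $u'(1)<0$ in (B) and Lemma 2.1 in (T), we obtain, locally uniformly in $\lambda$,
$$|h|\le C(1+r),\qquad u^s|h|\le C_s\quad\text{for every }s>0. \tag{2.6}$$

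**Lemma 2.3.** *$M\in C^2(I)$, and*
$$M'=2\int uv,\qquad M''=2\int(3-pWh)v^2. \tag{2.7}$$

*Proof.* Let tildes refer to a nearby frequency $\tilde\lambda$. From $Lv=-u$ and $\tilde L\tilde v=-\tilde u$ we get
$$\int\tilde u\tilde v-\int uv=\int(\tilde u-u)(v+\tilde v)+\int\big[\tilde\lambda-\lambda-p(\tilde u^{p-1}-u^{p-1})\big]v\tilde v .$$
Divide by $\tilde\lambda-\lambda$ and let $\tilde\lambda\to\lambda$. By (2.6), $\partial_\lambda u^{p-1}=Wh$ is bounded, locally uniformly in $\lambda$. Dominated convergence gives (2.7) and the continuity of $M''$. ∎

## 3. The convexity property

Let $x(r)$ and $y(r)$ be regular at the origin, with $L(ux)=-\sigma_xu$ and $L(uy)=-\sigma_yu$. The flux $P_x=-\varrho x'$ satisfies
$$P_x'=\varrho(Wx-\sigma_x),\qquad P_x(0)=0, \tag{3.1}$$
and likewise for $y$. Define
$$D=P_x\Big(y-\frac{\sigma_y}W\Big)-P_y\Big(x-\frac{\sigma_x}W\Big)=\frac{P_xP_y'-P_yP_x'}{\varrho W}.$$
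Since $P_xy'=P_yx'$, we have
$$D(0)=0,\qquad D'=P_y\Big(\frac{\sigma_x}W\Big)'-P_x\Big(\frac{\sigma_y}W\Big)',\qquad\Big(\frac{P_y}{P_x}\Big)'=\frac{\varrho W}{P_x^2}D, \tag{3.2}$$
the last identity holding where $P_x\ne0$.

We apply this to $\eta$, $h$ and $a-g$. Their sources $\sigma$ are $0$, $1$ and $2\lambda+U$ respectively, the last by (2.1). Note that $(1/W)'>0$.

**Lemma 3.1.** *For every $\lambda\in I$, we have $h'<0$ on $(0,R)$ and $h(0)>0$.*

*Proof.* Take $x=\eta$ and $y=h$. By Lemma 2.2, $P_\eta>0$. So $D'=-P_\eta(1/W)'<0$, and $P_h/P_\eta$ is strictly decreasing.

Suppose this ratio is nonpositive somewhere. Then $P_h\le-cP_\eta$ near $R$ for some $c>0$, that is, $(h+c\eta)'\ge0$. Thus $C-h\le c\eta\le c\eta(0)$ near $R$. It follows that $|z|\le C'(u+|v|)\to0$, contradicting Lemma 2.2.

Hence $P_h>0$. By (3.1) near the origin, $W(0)h(0)\ge1$. ∎

**Proposition 3.2.** *For every $\lambda\in I$, the function $q=-g'/h'$ is nondecreasing on $(0,R)$, and $q>\max\{0,2\lambda\}$. In particular, $g'>0$, and $g$ is a convex function of $h$.*

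*Proof.* Take $x=h$ and $y=a-g$, so that $q=P_y/P_x$. Since $-W'/W=(p-1)g/r$, the identities (3.2) become
$$q'=\frac{\varrho W}{P_h^2}D,\qquad D'=P_h\Big(\frac1W\Big)'(q-\Theta),\qquad\Theta=2\lambda+U+\frac{rU'}{(p-1)g}. \tag{3.3}$$
In (B), $\Theta\equiv2\lambda$. In (T),
$$\Theta=2\lambda+(k+2)r^k+\frac{k(k+2)}{p-1}\,\frac{r^k}g>2\lambda .$$
By Lemma 2.1(c), $\Theta$ is nondecreasing in both cases.

*The function $q$ is unbounded above near $R$.* Otherwise, integration would give $g\le C(1+|h|)$ near $R$. In (B) this fails because $h$ is bounded and $g\to\infty$. In (T) it fails because $|h|\le C(1+r)$ and $g\ge r^2/2$.

*We have $D\ge0$.* Suppose not. Since $D(0)=0$, there is $\bar r$ with $D(\bar r)<0$ and $D'(\bar r)<0$. Thus $q(\bar r)<\Theta(\bar r)$. As long as $D<0$, the difference $q-\Theta$ decreases and stays negative, so $D$ keeps decreasing. Hence $q$ decreases on all of $(\bar r,R)$, contradicting the previous step.

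So $q$ is nondecreasing. By (2.4) it is positive near $0$, hence positive everywhere.

Finally, suppose $q(\bar r)\le2\lambda$ for some $\bar r$. Then $D'\le0$ on $(0,\bar r)$. Therefore $D\equiv0$ and $q\equiv\Theta\equiv2\lambda$ on that interval. This is impossible in (T). In (B), the pair $(q-2\lambda,D)$ solves the homogeneous linear system (3.3). So $q\equiv2\lambda$ on $(0,1)$, contradicting unboundedness. ∎

## 4. Every critical point of the mass is a nondegenerate maximum

**Proposition 4.1.** *If $M'(\lambda)=0$, then $M''(\lambda)<0$.*

*Proof.* In this proof, $\int F$ means $\int_0^RF\,r^{N-1}dr$, unless $dr$ is written explicitly. Put $B=v'(1)^2$ in (B) and $B=0$ in (T).

Since $\int uv=0$ and $h'<0$, the function $h$ has exactly one zero $r_0\in(0,R)$, and this zero is simple. Set
$$g_0=g(r_0),\qquad\ell=\frac{g_0-g}h,\qquad y=g_0u+ru'=\ell v .$$
Write $g_0-g=\Gamma(h)$. By Proposition 3.2, $\Gamma$ is concave, with $\Gamma(0)=0$ and $\Gamma'(h)=q$. So $\ell=\int_0^1\Gamma'(\theta h)\,d\theta$. It is smooth across $r_0$, and
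$$\ell'\ge0,\qquad\ell>\max\{0,2\lambda\}\quad\text{on }[0,R). \tag{4.1}$$

**Step 1: a Wronskian identity.** By (2.1), $Ly=-Zu$, where
$$Z=2\lambda+U+(g_0-a)W .$$
Put $\Phi=r^{N-1}(vy'-yv')=r^{N-1}v^2\ell'$. Then
$$\Phi\ge0,\qquad\Phi(0)=0,\qquad\Phi'=r^{N-1}uv\,(Z-\ell).$$
Since $v(0)>0$, this forces $Z(0)\ge\ell(0)>2\lambda$. As $U(0)=0$, we conclude that
$$g_0>a. \tag{4.2}$$

In (B), $\Phi(1)=-u'(1)v'(1)$ and $h(1)=v'(1)/u'(1)$. Thus $h\Phi\to-B$ as $r\to R$ in both cases. Multiplying $\Phi'$ by $h$ and integrating by parts gives
$$B+\int(2\lambda+U)v^2=\int\ell v^2-(g_0-a)\int Wv^2+\int_0^R\Phi\,|h'|\,dr. \tag{4.3}$$

**Step 2: a dilation identity.** Applying $r\partial_r$ to $Lv=-u$ gives
$$L(rv')=-ru'-2u-\big[2\lambda+U-pW(a-g)\big]v .$$
Green's formula gives
$$\int v\,L(rv')=B-\int ruv'.$$
Since $\int uv=0$, we also have
$$-\int ruv'=\int ru'v=\int yv=\int\ell v^2 .$$
Combining these three formulas,
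$$p\int W(a-g)v^2=2\int\ell v^2+B+\int(2\lambda+U)v^2. \tag{4.4}$$

**Step 3: the weighted identity.** Substitute (4.3) into (4.4), and add $p(g_0-a)\int Wv^2$ to both sides. Since $g_0-g=\ell h$, we obtain
$$\boxed{\ \int\ell\,(pWh-3)\,v^2=(p-1)(g_0-a)\int Wv^2+\int_0^R\Phi\,|h'|\,dr.\ } \tag{4.5}$$
The right side is positive, by (4.2) and $\Phi\ge0$.

**Step 4: removing the weight.** The function $Wh$ is strictly decreasing on $(0,r_0)$ and nonpositive on $[r_0,R)$. By (4.5) and $\ell>0$, the function $pWh-3$ is positive somewhere. So there is $\hat r\in(0,r_0)$ such that $pWh-3$ is positive on $(0,\hat r)$ and negative on $(\hat r,R)$.

Since $\ell$ is nondecreasing, $(\ell(\hat r)-\ell)(pWh-3)\ge0$ everywhere. Therefore
$$\ell(\hat r)\int(pWh-3)v^2\ \ge\ \int\ell\,(pWh-3)v^2\ >\ 0 .$$
As $\ell(\hat r)>0$, formula (2.7) gives $M''(\lambda)<0$. ∎

## 5. Proof of Theorem 1

**The set $I$ is nonempty.** For $\lambda>-\lambda_1$, consider
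$$\inf_{\varphi\in H\setminus\{0\}}\frac{\int|\nabla\varphi|^2+(V+\lambda)\varphi^2}{\|\varphi\|_{p+1}^2}. \tag{5.1}$$
For subcritical $p$, this infimum is attained by compactness. For critical $p$, it is attained when it lies below the Sobolev constant, by the argument of [BN]. This holds for $\lambda$ near $-\lambda_1$, where the infimum tends to $0$. A nonnegative minimizer, suitably scaled, solves (1.2).

**The set $I$ is an interval.** Suppose that $\mu_n\in I$, $\mu_n\to\mu\in\mathbb R$ and $u_{\mu_n}(0)\to c<\infty$. By continuous dependence for ODEs, together with Lemma 2.1(a) in case (T), the functions $u_{\mu_n}/u_{\mu_n}(0)$ converge in $L^2$ to a positive $\varphi\in H$ satisfying
$$-\Delta\varphi+(V+\mu)\varphi=c^{p-1}\varphi^p .$$
Thus $\mu\in I$ if $c>0$, and $\mu=-\lambda_1$ if $c=0$.

By Lemma 3.1, $u_\lambda(0)$ is increasing on each component of $I$. So the left endpoint of every component is $-\lambda_1$, and $u_\lambda(0)\to0$ and $M\to0$ there. Hence $I=(-\lambda_1,\Lambda)$.

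Moreover, $u_\lambda(0)\to\infty$ as $\lambda\to\Lambda$. This follows from the same compactness if $\Lambda<\infty$, and from (2.3) if $\Lambda=\infty$.

**The mass tends to $0$ as $\lambda\to\Lambda$.** Put $\kappa=u_\lambda(0)^{1/a}\to\infty$. By (2.3), along a subsequence of any sequence, $\lambda/\kappa^2\to\nu\in[0,1)$. Then $u_\lambda(\cdot/\kappa)/u_\lambda(0)$ converges in $C^1_{\rm loc}$ to a positive radial solution of
$$-\Delta Q+\nu Q=Q^p\quad\text{in }\mathbb R^N,\qquad Q(0)=1 .$$
The function $g_Q=-sQ'(s)/Q(s)$ is nondecreasing by Proposition 3.2. It is positive because $\nu<1$. Hence $Q\to0$ at infinity.

If $\nu>0$, then $Q$ decays exponentially. If $\nu=0$, the classical classification of positive radial Lane–Emden solutions shows that $p$ is Sobolev critical and $Q$ is the Aubin–Talenti function, which decays like $s^{-2a}$. In either case, $g_Q(s_0)>a$ for some $s_0$.

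By (1.1), $a<N/2$. Choose $\vartheta$ with $a<\vartheta<\min\{N/2,g_Q(s_0)\}$. Since $g$ is increasing, eventually $g\ge\vartheta$ on $[s_0/\kappa,R)$. Therefore
$$u_\lambda(r)\le s_0^\vartheta\,\kappa^{a-\vartheta}r^{-\vartheta}\qquad(0<r<R).$$
Hence $\int_{B_1}u_\lambda^2\to0$.

In (T), the same bound gives $u_\lambda(1)\to0$. For $r>1$, the ratio $u_\lambda(r)/u_\lambda(1)$ decreases in $\lambda$, because $h(r)<h(1)$. So $\int_{|x|>1}u_\lambda^2\le Cu_\lambda(1)^2\to0$.

**Conclusion.** The function $M$ is positive and tends to $0$ at both ends of $I$, so it has a critical point. By Proposition 4.1, every critical point is a nondegenerate maximum. Two such points would have a local minimum between them. So the critical point is unique, and (1.3) follows. The count of solutions follows from uniqueness at fixed $\lambda$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

Let $S=S_\lambda=E+\frac\lambda2\|\cdot\|_2^2$. This is a $C^2$ functional on complex-valued $H$, regarded as a real Hilbert space. For $\xi=\xi_1+i\xi_2$, its Hessian at $u=u_\lambda$ is
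$$\mathcal H(\xi)=\langle L\xi_1,\xi_1\rangle+\langle(L+W)\xi_2,\xi_2\rangle .$$
Both operators have discrete spectrum. The operator $L+W$ is nonnegative, with kernel $\mathbb Ru$.

### The spectrum of $L$

*The operator $L$ has exactly one negative eigenvalue and trivial kernel.*

Indeed, $\langle Lu,u\rangle<0$. By Lemma 2.2, $z$ has at most one zero and there is no radial kernel. Sturm comparison then shows that the second radial eigenvalue is positive.

On spherical harmonics of degree one (odd functions if $N=1$), $L$ acts as $L_1=L+(N-1)r^{-2}$, and $L_1(-u')=V'u$. Pair this identity with the positive first eigenfunction of $L_1$. The first eigenvalue is then seen to be positive, because $V'u>0$ in (T) and because of the boundary term in (B). Higher harmonics only increase the quadratic form.

The space $u^\perp=\{\varphi\text{ real}:\int u\varphi=0\}$ is the $L$-orthogonal complement of $v$, and $\langle Lv,v\rangle=-M'/2$. Therefore the form of $L$ on $u^\perp$ is:

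- positive definite if $M'>0$;
- nonnegative with kernel $\mathbb Rv$ if $M'=0$;
- nondegenerate with exactly one negative direction if $M'<0$.

### Stability for $\lambda<\lambda_*$

Here $\mathcal H$ is coercive on $\{\xi:\int u\xi_1=\int u\xi_2=0\}$. Taylor expansion gives
$$E(\psi)-E(u)\ge c\,\operatorname{dist}(\psi,\mathcal O)^2\qquad\text{for }\psi\in\Sigma_{M(\lambda)}\text{ near }\mathcal O. \tag{6.1}$$
Stability follows from the conservation laws by the usual Lyapunov argument [GSS].

### Instability for $\lambda\ge\lambda_*$

We adapt the methods of [GSS] and, at $\lambda_*$, of Ohta [O]. We give the details because $E$ is not $C^3$ when $p<2$.

Let $\chi\in u^\perp$ be a lowest eigenfunction of $L$ on $u^\perp$, so that $L\chi=-\mu\chi-\sigma u$ for some constants $\mu,\sigma$. If $\lambda>\lambda_*$, then $\mu>0$. If $\lambda=\lambda_*$, we take $\chi=v$, $\mu=0$ and $\sigma=1$. In both cases,
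$$\|\zeta\|^2\le C\,\mathcal H(\zeta)+C'\Big(\int u\zeta_1\Big)^2\qquad\text{whenever }\int\chi\zeta_1=\int u\zeta_2=0. \tag{6.2}$$

Suppose a solution $\psi$ stays within $\varepsilon$ of $\mathcal O$ for all $t\ge0$. Below, $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in $t$ and $\psi$. Let $\theta(t)$ be a $C^1$ argument of $\int\psi u$, and write
$$e^{-i\theta}\psi=u+\xi,\qquad\xi=\tau\chi+\zeta,\qquad\int\chi\zeta_1=0,$$
with $\tau$ real. Then $\int u\zeta_2=0$ and $\|\xi\|\le C\varepsilon$. The quantity $\delta=\|\psi\|_2^2-M$ is constant, and
$$2\int u\zeta_1=2\int u\xi_1=\delta-\|\xi\|_2^2. \tag{6.3}$$

Equation (1.4) becomes $i\xi_t=S'(u+\xi)+\omega(u+\xi)$, where $\omega=\theta'-\lambda$. Put $A(t)=\int\chi\xi_2$. Pairing the real part of the equation with $u$ and with $\chi$ gives
$$\omega=-\frac{\langle Lu,\xi_1\rangle}M+o(\|\xi\|),\qquad A'=-\langle S'(u+\xi),\chi\rangle-\omega\int\chi\xi_1. \tag{6.4}$$
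The function $A$ is bounded. We contradict this for a fixed small $\varepsilon$ and suitable data arbitrarily close to $u$.

**The case $\lambda>\lambda_*$.** Let $\psi(0)$ be $u+s\chi$ rescaled to mass $M$, with $s\ne0$ small. Then $\delta=0$ and $d:=S(u)-S(\psi)>0$. By (6.3),
$$-2d=-\mu\|\chi\|_2^2\tau^2+\mathcal H(\zeta)+o(\|\xi\|^2).$$
So (6.2) gives $d+\|\zeta\|^2\le C\tau^2$. In particular, $\tau$ has a constant sign and stays away from $0$. By (6.4),
$$A'=\mu\|\chi\|_2^2\,\tau+o(|\tau|).$$
Hence $A$ is unbounded, a contradiction.

**The case $\lambda=\lambda_*$.** Let $\psi(0)=(1+s)u$ with $s>0$ small. Then $0<\delta\le C\varepsilon$ and $S(\psi)\le S(u)$. Thus
$$\mathcal H(\zeta)-2\tau\int u\zeta_1=\mathcal H(\xi)\le o(\|\xi\|^2).$$
Together with (6.2) and (6.3), this gives
$$\|\zeta\|^2=o(\delta+\tau^2). \tag{6.5}$$

We claim that
$$\langle S'(u+\xi),v\rangle=-\int u\xi_1-\frac12\int Wh\,(p\xi_1^2+\xi_2^2)+o(\|\xi\|^2). \tag{6.6}$$
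Fix a real number $j$ with $\max\{2,p\}<j<p+1$, and let $\epsilon'>0$. By homogeneity, the remainder in the second-order Taylor expansion of $|u+\xi|^{p-1}(u+\xi_1)$ is bounded by
$$\epsilon'u^{p-2}|\xi|^2+C_{\epsilon'}u^{p-j}|\xi|^j .$$
After multiplication by $|v|=u|h|$, both weights are bounded, by (2.6). Since $H\subset L^j$ and $j>2$, (6.6) follows.

Because $\langle Lu,v\rangle=-M$, we have $\omega=\tau+O(\|\zeta\|)+o(\|\xi\|)$. Insert this, (6.3), (6.5) and (6.6) into (6.4). Using (2.7), we obtain
$$A'=\frac\delta2+\frac{\tau^2}2\int(pWh-3)v^2+o(\delta+\tau^2)=\frac\delta2-\frac{M''(\lambda_*)}4\tau^2+o(\delta+\tau^2).$$
Since $M''(\lambda_*)<0$, we get $A'\ge\delta/4>0$ for all $t$, a contradiction. Theorem 2 is proved. ∎

### Proof of Corollary 3

Local minimality is (6.1). Put $F(\lambda)=S_\lambda(u_\lambda)-\lambda m/2$. Then
$$F'=\tfrac12(M-m),\qquad F(\lambda^\pm)=E(u_{\lambda^\pm}).$$
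By Theorem 1, $\lambda^+$ is the strict maximum point of $F$ on $[\lambda^-,\Lambda)$. In particular, $E(u_{\lambda^-})<E(u_{\lambda^+})$.

Fix $\bar\lambda\in(\lambda^+,\Lambda)$. Define a path in $\Sigma_m$ by
$$\pi(\lambda)=\sqrt{m/M(\lambda)}\;u_\lambda,\qquad\lambda^-\le\lambda\le\bar\lambda .$$
The function $t\mapsto S_\lambda(tu_\lambda)$ is maximal at $t=1$, so $E(\pi(\lambda))\le F(\lambda)$. Hence the maximum of $E$ on this path is $E(u_{\lambda^+})$, and both endpoints have smaller energy.

The Nehari functional $\varphi\mapsto\langle S'_{\lambda^+}(\varphi),\varphi\rangle$ equals $(\lambda^+-\lambda^-)m>0$ at $\pi(\lambda^-)$. It is negative at $\pi(\bar\lambda)$, because $M(\bar\lambda)<m$ and $\bar\lambda>\lambda^+$. So every path in $\Sigma_m$ with these endpoints meets the Nehari manifold of $S_{\lambda^+}$.

In the cases stated, (5.1) is attained for every $\lambda\in I$; for critical $p$ in the ball this is proved in [BN]. By uniqueness, $u_{\lambda^+}$ minimizes $S_{\lambda^+}$ on its Nehari manifold. Therefore $E\ge E(u_{\lambda^+})$ at the meeting point, and the mountain pass level between the two endpoints equals $E(u_{\lambda^+})$. ∎
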